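\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Steenbrink vanishing]{A short proof of Steenbrink
vanishing for rational singularities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kawakami's Steenbrink-type vanishing theorem for
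rational singularities in positive characteristic. It applies the classical
Cartier operator once, to a finite-dimensional space of polar parts of
one-forms. The exceptional divisor is no longer required to support a
relatively ample divisor. In particular, Steenbrink vanishing holds on every
log resolution of a strongly $F$-regular threefold.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following property of a singularity.

\begin{defn}[Steenbrink vanishing]
A normal variety $X$ over a perfect field \emph{satisfies Steenbrink
vanishing} if
\[
R^j\pi_*\Omega^i_Y(\log E)(-E)=0
\]
whenever $i+j>\dim X$ and $\pi\colon Y\to X$ is a log resolution with reduced
exceptional divisor $E$.
\end{defn}

Every normal variety in characteristic zero has this property \cite{Ste85}.
In positive characteristic there are cones that do not
\cite[Section 4]{Kaw25}. Kawakami \cite[Theorem A]{Kaw25} proved the case
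$i=j=\dim X-1$ for rational singularities of dimension at least four, and for
$F$-injective rational singularities of dimension three, provided that $E$
supports a $\pi$-ample divisor. Our purpose is to give a simpler proof of his
theorem. The proof makes no use of the condition on $E$, so we obtain the
following.

\begin{theo}\label{thm:A}
Let $X$ be a normal variety of dimension $d\geq3$ over a perfect field of
characteristic $p>0$. Suppose that $X$ has rational singularities and that one
of the following holds:
\begin{enumerate}
\item $d\geq4$, or $d=3$ and $X$ is $F$-injective;
\item $d=3$ and $X$ is quasi-$F$-injective.
\end{enumerate}
If $\pi\colon Y\to X$ is any log resolution and $E$ is its reduced exceptional
divisor, then
\[
R^{d-1}\pi_*\Omega^{d-1}_Y(\log E)(-E)=0.
\]
\end{theo}

\begin{rem}
Case (1) contains the main theorem of \cite{Kaw25}. Case (2) contains the
refinement that is applied there to klt threefolds. Witt vectors and powers of
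the Cartier operator appear below only for the sake of case (2).
\end{rem}

\subsection{Strongly $F$-regular threefolds}
In dimension three, Theorem \ref{thm:A} and duality give Steenbrink vanishing
in the whole range.

\begin{theo}\label{thm:B}
Every strongly $F$-regular threefold over a perfect field of positive
characteristic satisfies Steenbrink vanishing.
\end{theo}

In \cite[Theorem B]{Kaw25} this is shown for $\Q$-factorial threefolds, and in
general for those log resolutions on which $E$ supports a $\pi$-ample divisor.

\subsection{Klt threefolds in large characteristic}
Case (2) of Theorem \ref{thm:A} recovers the other application in
\cite{Kaw25}.

\begin{theo}[{\cite[Theorem C]{Kaw25}}]\label{thm:C}
Every $\Q$-factorial klt threefold over a perfect field of characteristic
$p>41$ satisfies Steenbrink vanishing.
\end{theo}

\subsection{Strategy of the proof of Theorem \ref{thm:A}}
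Let $S$ be the fibre of $\pi$ over a closed point. By duality, we must show
that the finite-dimensional vector space
\[
P=H^1_S(Y,\Omega^1_Y(\log E))
\]
is zero. We regard its elements as polar parts of rational one-forms, taken
modulo logarithmic forms. Let $m$ be the largest pole order that occurs in
$P$. The hypotheses on $X$ imply that each element of $P$ is the image of a
closed element of \emph{the same space} $P$ under the Cartier operator. This
operator divides pole orders by at least $p$. Hence $m\leq m/p$, and $P=0$.

The proof in \cite{Kaw25}, and its later version in
\cite[Proposition 3.2]{Kaw26a}, map $\Omega^{d-1}_Y(\log E)(-E)$ into a tower
of sheaves $G_n\Omega^{d-1}_Y(\log E)(p^nA)$, where $A$ is a $\pi$-ample
$\Q$-divisor, and apply Serre vanishing for $n\gg0$. The tower is built from
iterated inverse Cartier operators with $\Q$-divisor twists
\cite[Section 3]{Kaw25}. We need neither the tower, nor the twisted Cartier
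isomorphism, nor Serre vanishing. They are replaced by the observation that, on
$H^1_S$, the source of the Cartier operator lies inside its finite-dimensional
target.

The other ingredients are not new. The effect of the Cartier operator on pole
orders is classical, and our Lemma \ref{lem:pole} is a weak form of
\cite[Lemma 3.3]{Har98}. The idea of removing poles by lifting along a
surjective Cartier operator is due to Kawakami \cite[Theorem A]{Kaw22}, who
applied it to reflexive forms on $X$; here it is applied to local cohomology
classes on $Y$. Cartier's formula \eqref{eq:formula} is used with logarithmic
vector fields, for a different purpose, in \cite{Kaw26b}. Finally, the
hypotheses on $X$ enter through the local cohomology of the sheaf of exact
one-forms. In case (1) this computation follows \cite[Section 3]{Kaw22} and is
dual to the ones in \cite[Proposition 4.2]{Kaw25} and
\cite[Proposition 3.2]{Kaw26a}. In case (2) it follows
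\cite[Lemma 4.3 and Proposition 4.6]{Kaw25}. All of these steps are proved
below, and no result of those papers is assumed in the proof of
Theorem \ref{thm:A}.

\section{Preliminaries}

\subsection{Notation and terminology}\label{ss:notation}
We fix a perfect field $k$ of characteristic $p>0$. Varieties are integral,
separated and of finite type over $k$. A \emph{resolution} is a projective
birational morphism from a smooth variety. It is a \emph{log resolution} if its
reduced exceptional divisor has simple normal crossings. We treat the Frobenius
$F$ and the Cartier operator as maps of sheaves of abelian groups, and so omit
$F_*$ from the notation.

From now on, $X$ is a normal variety of dimension $d\geq2$, and
$\pi\colon Y\to X$ is a log resolution with reduced exceptional divisor $E$. We
let $x\in X$ be an arbitrary closed point and put $S\coloneqq\pi^{-1}(x)$. Note
that every prime divisor contained in $S$ is a component of $E$. We write
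$H^i_x$ and $H^i_S$ for cohomology with supports on $X$ and on $Y$, so that
$H^i_S(\sF)=H^i_x(R\pi_*\sF)$.

\subsection{Rational and quasi-$F$-injective singularities}
The variety $X$ has \emph{rational singularities} if it is Cohen--Macaulay and
$\sO_X\to R\pi_*\sO_Y$ is an isomorphism for every resolution. In that case
\begin{equation}\label{eq:rational}
H^i_S(\sO_Y)\cong H^i_x(\sO_X)\ \text{ for all $i$},\qquad
H^i_S(\sO_Y)=0\ \text{ for $i<d$},
\end{equation}
and the isomorphism commutes with $F$. One calls $X$ \emph{$F$-injective} if
$F$ is injective on $H^i_x(\sO_X)$ for all $i$ and all closed points $x$.

For a variety $T$, let $r_n\colon W_n\sO_T\to\sO_T$ send a Witt vector of
length $n$ to its first component. Let $Q_{T,n}$ be the pushout of
\[
\sO_T\xleftarrow{\ r_n\ }W_n\sO_T\xrightarrow{\ F\ }W_n\sO_T,
\]
and put $\sB_{n,T}\coloneqq W_n\sO_T/F(W_n\sO_T)$. This gives a commutative
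diagram with exact rows
\begin{equation}\label{eq:Q}
\begin{tikzcd}
0\arrow[r]&\sO_T\arrow[r]\arrow[d,equal]&Q_{T,n}\arrow[r]\arrow[d]
 &\sB_{n,T}\arrow[r]\arrow[d,"r_n"]&0\\
0\arrow[r]&\sO_T\arrow[r,"F"]&\sO_T\arrow[r]&\sB_{1,T}\arrow[r]&0.
\end{tikzcd}
\end{equation}
As in \cite[Definition 2.1]{Kaw25}, we call $X$ \emph{quasi-$F$-injective} if
each closed point $x$ admits an $n\geq1$ for which all the maps
$H^i_x(\sO_X)\to H^i_x(Q_{X,n})$ are injective.

\subsection{Duality}
Let $\sF$ be a locally free sheaf of finite rank on $Y$, and let $I_x$ be an
injective hull of the residue field of $\sO_{X,x}$. Local duality at $x$ and
Grothendieck duality for $\pi$ \cite[V.6.2 and VII.3.3]{Har66} give
\begin{equation}\label{eq:duality}
H^i_S(\sF)\cong\operatorname{Hom}_{\sO_{X,x}}
\bigl((R^{d-i}\pi_*(\sF^\vee\otimes\omega_Y))_x,\,I_x\bigr).
\end{equation}

\begin{lem}\label{lem:finite}
The $k$-vector space $H^1_S(\Omega^1_Y(\log E))$ is finite-dimensional. It is
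zero if and only if the stalk of $R^{d-1}\pi_*\Omega^{d-1}_Y(\log E)(-E)$ at
$x$ is zero.
\end{lem}

\begin{proof}
The wedge product identifies $\Omega^{d-1}_Y(\log E)(-E)$ with
$\Omega^1_Y(\log E)^\vee\otimes\omega_Y$. By \eqref{eq:duality}, the space in
question is therefore the Matlis dual of the stalk. A closed fibre of $\pi$ of
dimension at least $d-1$ contains a component of $E$, so there are only
finitely many such fibres. Hence $R^{d-1}\pi_*$ of any coherent sheaf has
finite support. Thus the stalk has finite length, and its Matlis dual has the
same length.
\end{proof}

\section{The Cartier operator on one-forms}

Let $K$ be the function field of $Y$. Write $Z\Omega^1_K\subset\Omega^1_K$ and
$Z\Omega^1_Y(\log E)\subset\Omega^1_Y(\log E)$ for the closed forms, and put
$B\Omega^1_Y\coloneqq\dd\sO_Y$. We use two classical facts about the Cartier
operator $C\colon Z\Omega^1_K\to\Omega^1_K$. The first is the Cartier
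isomorphism in degrees zero and one \cite[Theorem 7.2]{Kat70}, that is, the
exactness of
\begin{gather}
0\to\sO_Y\xrightarrow{F}\sO_Y\xrightarrow{\dd}B\Omega^1_Y\to0,
\label{eq:OOB}\\
0\to B\Omega^1_Y\to Z\Omega^1_Y(\log E)\xrightarrow{C}\Omega^1_Y(\log E)\to0.
\label{eq:BZO}
\end{gather}
The second is Cartier's formula (\cite[Chapter 2]{Car58}; see also
\cite[\S7.1]{Kat72}): for $\alpha\in Z\Omega^1_K$ and a $k$-derivation
$\partial$ of $K$,
\begin{equation}\label{eq:formula}
\langle C\alpha,\partial\rangle^p
=\langle\alpha,\partial^p\rangle-\partial^{p-1}\langle\alpha,\partial\rangle.
\end{equation}

\begin{lem}\label{lem:pole}
Let $m\geq0$ be an integer. If $\alpha$ is a closed local section of
$\Omega^1_Y(\log E)(mE)$, then $C\alpha$ is a section of
$\Omega^1_Y(\log E)(\lfloor m/p\rfloor E)$.
\end{lem}

\begin{proof}
We work locally, with an equation $t$ for $E$. The dual of
$\Omega^1_Y(\log E)$ consists of the derivations of $\sO_Y$ that preserve
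$t\sO_Y$. If $\partial$ is such a derivation, then so is $\partial^p$, and
$\partial$ preserves $t^{-m}\sO_Y$ by the Leibniz rule. Hence the right side
of \eqref{eq:formula} lies in $t^{-m}\sO_Y$. Comparing orders along prime
divisors gives
$\langle C\alpha,\partial\rangle\in t^{-\lfloor m/p\rfloor}\sO_Y$ for every
such $\partial$, which is the claim.
\end{proof}

\section{Proof of main theorems}

The following criterion holds for any $X$ as in
Subsection \ref{ss:notation}.

\begin{thm}\label{thm:key}
If
\[
C\colon H^1_S(Z\Omega^1_Y(\log E))\to H^1_S(\Omega^1_Y(\log E))
\]
is surjective, then $R^{d-1}\pi_*\Omega^{d-1}_Y(\log E)(-E)$ vanishes at $x$.
\end{thm}

\begin{proof}
Abbreviate $\Omega\coloneqq\Omega^1_Y(\log E)$ and
$Z\Omega\coloneqq Z\Omega^1_Y(\log E)$. Since $Y$ is irreducible, the constant
sheaves $\Omega^1_K$ and $Z\Omega^1_K$ are flasque and have no nonzero section
supported in $S$. Therefore
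\[
P\coloneqq H^1_S(\Omega)=H^0_S(\Omega^1_K/\Omega),\qquad
P'\coloneqq H^1_S(Z\Omega)=H^0_S(Z\Omega^1_K/Z\Omega).
\]
As $Z\Omega=Z\Omega^1_K\cap\Omega$, we have $P'\subset P$. An element of $P'$
is locally represented by closed rational forms, and $C\colon P'\to P$ is
computed by applying $C$ to these representatives.

For $m\geq0$, put $P_m\coloneqq H^0_S(\Omega(mE)/\Omega)\subset P$. A local
representative of an element of $P$ lies in $\Omega$ away from $S$, and thus at
every codimension one point outside $E$. Since $\Omega$ is locally free and $Y$
is normal, the representative is a section of $\Omega(mE)$ for some $m$. As $Y$
is quasi-compact, $P$ is the union of the subspaces
$0=P_0\subset P_1\subset\cdots$. By Lemma \ref{lem:finite}, there is a least
$m\geq0$ with $P=P_m$.

Now $P'\subset P_m$, so surjectivity and Lemma \ref{lem:pole} give
\[
P=C(P')\subset P_{\lfloor m/p\rfloor}.
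\]
By minimality, $m\leq\lfloor m/p\rfloor$. Hence $m=0$ and $P=0$, and
Lemma \ref{lem:finite} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} in case (1)]
From \eqref{eq:OOB} we get an exact sequence
\[
H^2_S(\sO_Y)\to H^2_S(B\Omega^1_Y)\to H^3_S(\sO_Y)\xrightarrow{F}H^3_S(\sO_Y).
\]
By \eqref{eq:rational}, the first term is zero and the last map is injective:
its source is zero if $d\geq4$, and $X$ is $F$-injective if $d=3$. Thus
$H^2_S(B\Omega^1_Y)=0$. By \eqref{eq:BZO}, Theorem \ref{thm:key} applies at
every closed point $x$.
\end{proof}

This completes the proof of the main theorem of \cite{Kaw25}. We turn to the
refinement and the applications.

\begin{proof}[Proof of Theorem \ref{thm:A} in case (2)]
Identify $B\Omega^1_Y$ with $\sB_{1,Y}$ by \eqref{eq:OOB}. By
Theorem \ref{thm:key}, it is enough to show that the connecting map
\[
\delta\colon H^1_S(\Omega^1_Y(\log E))\to H^2_S(\sB_{1,Y})
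\]
of \eqref{eq:BZO} is zero. Choose $n$ such that
$H^3_x(\sO_X)\to H^3_x(Q_{X,n})$ is injective. We show that the map
\begin{equation}\label{eq:rn}
r_n\colon H^2_S(\sB_{n,Y})\to H^2_S(\sB_{1,Y})
\end{equation}
is zero, and then that $\delta$ factors through it.

Take $T=X$ in \eqref{eq:Q}. The composite
\[
H^2_x(\sB_{n,X})\xrightarrow{r_n}H^2_x(\sB_{1,X})\to H^3_x(\sO_X)
\]
is the connecting map of the top row, which is zero by the choice of $n$. The
second arrow is injective because $H^2_x(\sO_X)=0$. So the first arrow is zero.
The Verschiebung filtration of $W_n\sO$ has graded pieces $\sO$, so
$\sO_X\cong R\pi_*\sO_Y$ implies $W_n\sO_X\cong R\pi_*W_n\sO_Y$. Hence
$\sB_{n,X}\cong R\pi_*\sB_{n,Y}$ for every $n$, compatibly with $r_n$. This
identifies the first arrow with \eqref{eq:rn}, which is therefore zero.

Put $Z_1\coloneqq Z\Omega^1_Y(\log E)$ and
$Z_{l+1}\coloneqq\{\alpha\in Z_1\mid C\alpha\in Z_l\}$, and let $B_l$ be the
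kernel of $C^l$ on $Z_l$. By \eqref{eq:BZO}, we have a commutative diagram with
exact rows
\[
\begin{tikzcd}
0\arrow[r]&B_n\arrow[r]\arrow[d,"C^{n-1}"]
 &Z_n\arrow[r,"C^n"]\arrow[d,"C^{n-1}"]
 &\Omega^1_Y(\log E)\arrow[r]\arrow[d,equal]&0\\
0\arrow[r]&B\Omega^1_Y\arrow[r]&Z_1\arrow[r,"C"]
 &\Omega^1_Y(\log E)\arrow[r]&0.
\end{tikzcd}
\]
Thus $\delta$ factors through
$C^{n-1}\colon H^2_S(B_n)\to H^2_S(B\Omega^1_Y)$.

The sections of $B_l$ have no poles, by induction on $l$. Indeed, if
$\alpha\in Z_1$ and $C\alpha$ is regular, then locally $C\alpha=C\beta$ for a
regular closed form $\beta$, and $\alpha-\beta\in\dd\sO_Y$. So $B_n$ is the
usual sheaf $B_n\Omega^1_Y$ of regular forms killed by $C^n$. By a theorem of
Serre (\cite[\S7]{Ser58}; see also \cite[I.3.11]{Ill79} and
\cite[Lemma 6.7]{KTT24}), the map
\[
(f_0,\dots,f_{n-1})\longmapsto\sum_{i=0}^{n-1}f_i^{\,p^{n-1-i}-1}\,\dd f_i
\]
induces an isomorphism $\sB_{n,Y}\cong B_n\Omega^1_Y$. Since $C^{n-1}$ sends
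this sum to $\dd f_0$, the isomorphism turns $C^{n-1}$ into $r_n$. Hence
$\delta$ factors through \eqref{eq:rn}, and $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
We use the same facts about these singularities as \cite{Kaw25}. A strongly
$F$-regular threefold is $F$-pure, hence $F$-injective, and it has rational
singularities \cite[Theorem 3.5]{BKR25}. A $\Q$-factorial klt threefold in
characteristic $p>41$ has rational singularities \cite[Corollary 1.3]{ABL22}
and is quasi-$F$-pure \cite[Theorem A]{KTT24}. The latter means that, near each
point, $\sO_X\to Q_{X,n}$ splits for some $n$, so $X$ is quasi-$F$-injective.

In both cases Theorem \ref{thm:A} gives the vanishing for $(i,j)=(2,2)$. For
$i=3$ we have $\Omega^3_Y(\log E)(-E)=\omega_Y$, and $R^j\pi_*\omega_Y=0$ for
$j>0$ by \eqref{eq:rational} and \eqref{eq:duality}. In the remaining cases
$i>3$ or $j>2$, and the vanishing holds for dimension reasons.
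\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:A} is unchanged if $E$ is replaced by any reduced
simple normal crossing divisor that contains it. Moreover, in case (1) it is
enough that $F$ be surjective on $H^2_S(\sO_Y)$ and injective on
$H^3_S(\sO_Y)$. These two conditions are Matlis dual to the hypotheses of
\cite[Proposition 3.2]{Kaw26a}, namely that the Frobenius trace be injective on
$R^{d-2}\pi_*\omega_Y$ and surjective on $R^{d-3}\pi_*\omega_Y$. So the same
argument proves that proposition, again without a $\pi$-ample exceptional
divisor.
\end{rem}

\end{document}
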